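# Cutting at the root: a short proof of the comparison theorems for operadic Massey products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flynn-Connolly and Moreno-Fernández proved three statements about higher Massey products for algebras over a Koszul operad. These products represent differentials in the Eilenberg–Moore spectral sequence. They agree with the operations of any minimal model modulo lower operations. Under an independence hypothesis, a suitable minimal model recovers them exactly. We derive all three statements from one identity in the bar construction. The identity follows by a short induction from the fact that a rooted tree is determined by its root and its branches. Exact recovery is obtained by a single conjugation, under a weaker hypothesis.

## 1. Introduction

We work over a field $\Bbbk$ of characteristic zero, with unbounded chain complexes and the Koszul sign rule. Let $\mathcal P$ be a quadratic operad with zero differential, generated by a symmetric sequence $E$ with $E(0)=0$. In [FM], $\mathcal P$ is also assumed to be Koszul with $E(1)=0$. We use neither assumption.

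Let $\mathcal C=\bigoplus_{w\ge0}\mathcal C^{(w)}$ be the Koszul dual cooperad of $\mathcal P$, graded by weight. Let $A$ be a dg $\mathcal P$-algebra with homology $H$ and bar construction $(\mathcal C(A),\partial)$. The *Eilenberg–Moore spectral sequence* is the spectral sequence of the weight filtration of $\mathcal C(A)$. Its first page is $\mathcal C(H)$.

A *minimal model* $(\delta,F)$ of $A$ consists of:

- a square-zero coderivation $\delta$ of $\mathcal C(H)$, of degree $-1$, that vanishes on $H$;
- a coalgebra morphism $F:\mathcal C(H)\to\mathcal C(A)$ with $F\delta=\partial F$, whose linear part $H\to A$ sends each class to a representing cycle.

The operations of the model are the components $\delta^{(w)}:\mathcal C^{(w)}(H)\to H$.

Fix a nonzero homogeneous $\Gamma\in\mathcal C^{(n)}(r)$ with $n\geq1$, and homogeneous classes $x_1,\dots,x_r\in H$. The Massey product set $\langle x_1,\dots,x_r\rangle_\Gamma\subseteq H$ and its indexing set $I$ are recalled in Section 2. The following are the two main theorems of [FM].

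**Theorem 1.** *Let $x\in\langle x_1,\dots,x_r\rangle_\Gamma$ and $t=|\Gamma|+\sum_i|x_i|$. Then $\Gamma\otimes x_1\otimes\dots\otimes x_r$ survives to $E^n$, and*
$$d^n[\Gamma\otimes x_1\otimes\dots\otimes x_r]=(-1)^{n-1}[\mathrm{id}\otimes x]\quad\text{in }E^n_{0,t-1}.$$

**Theorem 2.** *Let $x\in\langle x_1,\dots,x_r\rangle_\Gamma$.*

*(i) For every minimal model $(\delta,F)$,*
$$\delta^{(n)}(\Gamma\otimes x_1\otimes\dots\otimes x_r)\in(-1)^{n-1}x+\sum_{i=1}^{n-1}\operatorname{Im}\delta^{(i)}.$$

*(ii) Suppose the elements $\mu\otimes x_{k_1}\otimes\dots\otimes x_{k_l}$ of $\mathcal C(H)$, for $(\mu,(k_1,\dots,k_l))\in I$, are linearly independent. Then some minimal model satisfies*
$$\delta^{(n)}(\Gamma\otimes x_1\otimes\dots\otimes x_r)=(-1)^{n-1}x.$$

### Previous results

Theorem 1 is due to May [May] for associative algebras and to Allday [All] for Lie algebras. The prototype of Theorem 2 is the associative result of Buijs, Moreno-Fernández and Murillo [BMM], which follows work on Lie algebras [BBMM]. Muro [Mur] treated secondary products over operads. Markl [Mar] used isotopies of minimal $A_\infty$-models to study strictly defined Massey products.

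To my knowledge, the only proofs for general operads and all weights are those of [FM]. There, Theorem 1 rests on four steps:

1. A computation with trees shows that a defining system produces a cycle.
2. An induction using coassociativity shows that the factors of the full coproduct of $\Gamma$ lie in $I$.
3. Chains $c_1,\dots,c_n$ are constructed that satisfy $n-1$ signed identities, which are left as a routine calculation.
4. The Staircase Lemma of Kraines and Schochet [KS] is applied.

Theorem 2(i) is then deduced by comparing two spectral sequences. Theorem 2(ii) has a separate proof, which reruns the inductive construction of a minimal model [Kad, Pet] with a two-part induction hypothesis that controls the choices in each weight.

### What is new

- Lemma 4 below replaces all four steps. It gives a chain $z$ whose boundary is, up to sign, the Massey cycle. This chain is the alternating sum of the chains $c_s$ of [FM], but we never expand it. We show that $\partial z$ is primitive, so that only the weight 0 and weight 1 parts of $z$ have to be computed.
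- Theorem 2(i) follows by applying one morphism to this identity, with no spectral sequence.
- Theorem 2(ii) follows from the same identity by conjugating an arbitrary minimal model once, with no further induction.
- The conjugation proves more. Theorem 5 replaces linear independence by a weaker condition that allows repeated inputs, and it has a converse.

We use no result of [FM]. Theorem 1 needs only the formal properties of cofree coalgebras. Theorem 2 also uses the following textbook fact [LV, §§10.3–10.4], which does not involve Massey products. A proof is included in the appendix.

**Fact 3.** *Minimal models exist. For every minimal model $(\delta,F)$ there is a coalgebra morphism $G:\mathcal C(A)\to\mathcal C(H)$ with $G\partial=\delta G$, whose linear part sends each cycle of $A$ to its class.*

## 2. Definitions

### Cofree coalgebras

We follow [LV, Chapters 5, 6 and 11]. For a graded vector space $U$, let
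$$\mathcal C(U)=\bigoplus_{l}\mathcal C(l)\otimes_{\mathbb S_l}U^{\otimes l}=\bigoplus_{w\geq0}\mathcal C^{(w)}(U)$$
be the cofree conilpotent coalgebra, with structure map $\Delta:\mathcal C(U)\to\mathcal C(\mathcal C(U))$. We identify $\mathcal C^{(0)}(U)=\mathrm{id}\otimes U$ with $U$, and write $\varepsilon$ for the projection onto it. Let $W_p$ be the part of weight at most $p$.

Coalgebra morphisms $\mathcal C(U)\to\mathcal C(U')$ correspond bijectively to degree 0 linear maps $f:\mathcal C(U)\to U'$, by
$$\hat f=\mathcal C(f)\Delta,\qquad f=\varepsilon\hat f.$$
The *linear part* of $\hat f$ is $\hat f|_U=f|_U$. Since $\Delta$ is counital and preserves total weight,
$$\hat f(y)\equiv\mathcal C(f|_U)(y)\pmod{W_{w-1}}\qquad\text{for $y$ of weight $w$.}\tag{1}$$
In particular, $\hat f$ preserves the filtration, and it is invertible if its linear part is.

A coderivation $b$ of $\mathcal C(U)$ is a linear map satisfying the Leibniz rule: $\Delta(by)$ is obtained from $\Delta(y)$ by applying $b$ to one inner factor at a time and summing. It is determined by its components $b^{(w)}=\varepsilon b|_{\mathcal C^{(w)}(U)}$.

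Let $\kappa:\mathcal C^{(1)}=sE\to E\subseteq\mathcal P$ be the desuspension. The bar differential $\partial$ is the square-zero coderivation of $\mathcal C(A)$ with components
$$\partial^{(0)}=d,\qquad\partial^{(1)}(\theta\otimes a_1\otimes\dots\otimes a_l)=\kappa(\theta)(a_1,\dots,a_l),\qquad\partial^{(w)}=0\quad(w\ge2).$$

### Cutting at the root

Let
$$\rho:\mathcal C(U)\to\mathcal C^{(1)}(\mathcal C(U))$$
be the part of $\Delta$ whose outer cooperation has weight 1. Coalgebra morphisms and coderivations act only on the inner factors of $\Delta$. Hence morphisms commute with $\rho$, and coderivations satisfy the Leibniz rule for $\rho$. Moreover,
$$\ker\rho=U.\tag{2}$$
Indeed, $\mathcal C$ is by definition a subcooperad of the cooperad of rooted trees with vertices decorated by $sE$. The map $\rho$ kills the tree with no vertices. It cuts any other tree into its root vertex and its branches, and grafting undoes this cut.

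### Massey products

Let $V$ have a basis $v_1,\dots,v_r$ of formal variables with $|v_i|=|x_i|$, and put
$$g=\Gamma\otimes v_1\otimes\dots\otimes v_r\in\mathcal C(V).$$
Write $y\mapsto\bar y$ for the coalgebra morphism $\mathcal C(V)\to\mathcal C(H)$ that substitutes $x_i$ for $v_i$. Thus $\bar g=\Gamma\otimes x_1\otimes\dots\otimes x_r$.

As in [FM], fix a homogeneous basis $\mathcal B$ of $\mathcal C$ containing $\mathrm{id}$. A *monomial* is an element
$$\mu\otimes v_K=\mu\otimes v_{k_1}\otimes\dots\otimes v_{k_l},\qquad\mu\in\mathcal B(l),\quad K=(k_1<\dots<k_l).$$
We identify it with the pair $(\mu,K)$. Monomials are linearly independent.

If $y$ is a monomial or $y=g$, there is a unique expansion
$$\rho(y)=\sum\lambda\;\theta\otimes y_1\otimes\dots\otimes y_l\tag{3}$$
into distinct terms with $\lambda\in\Bbbk^\times$. Here $\theta\in\mathcal B$ has weight 1, and the $y_j$ are monomials in disjoint sets of variables, ordered by their least variables. Call the $y_j$ the *branches* of $y$. If $y$ has weight $w$, the weights of the branches in each term add up to $w-1$. For $w=0$ the sum is empty.

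The *indexing set* $I$ is the smallest set of monomials that contains $v_1,\dots,v_r$ and the branches of $g$, and is closed under taking branches. Its elements have weight less than $n$. Let $M\subseteq\mathcal C(V)$ be its span.

For a degree 0 linear map $a:M\to A$ and $y\in I\cup\{g\}$, use (3) to define
$$R_a(y)=\sum\lambda\;\kappa(\theta)\bigl(a(y_1),\dots,a(y_l)\bigr).$$
The map $a$ is a *defining system* if
$$da(y)=R_a(y)\quad(y\in I),\qquad[a(v_i)]=x_i\quad(1\le i\le r).$$
Its *value* is the class of $R_a(g)$, which is a cycle by Lemma 4. The set of all values is $\langle x_1,\dots,x_r\rangle_\Gamma$.

This is the definition of [FM, §2], with $a_{\mu,K}=a(\mu\otimes v_K)$. Their Massey inductive map $D=(\kappa\circ\mathrm{id})\Delta$ is $\rho$ followed by $\kappa$ on the root. Their sign $(-1)^{\gamma_T}$ is the Koszul sign of rewriting
$$(\theta;\zeta_1,\dots,\zeta_l;\sigma)\otimes v_K\quad\text{as}\quad\theta\otimes(\zeta_1\otimes v_{K_1})\otimes\dots\otimes(\zeta_l\otimes v_{K_l}).$$
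The first sum in $\gamma_T$ comes from permuting the variables, and the second from moving each $\zeta_j$ past the variables of the earlier blocks. This sign is therefore part of our coefficient $\lambda$. The idea of treating a defining system as a linear map on an auxiliary coalgebra appears, for Lie algebras, in Fuchs and Lang [FL].

## 3. The identity, and Theorem 1

Let $a:M\to A$ and $f:\mathcal C(V)\to A$ be degree 0 linear maps related by
$$f(y)=(-1)^wa(y)\qquad\text{for $y\in I$ of weight $w$.}\tag{4}$$
Let $y\in I\cup\{g\}$ have weight $w$. The weight 0 part of $\hat f(y)=\mathcal C(f)\Delta(y)$ is $f(y)$, and its weight 1 part is $\sum\lambda\,\theta\otimes f(y_1)\otimes\dots\otimes f(y_l)$. The map $\varepsilon\partial$ vanishes in higher weights, so
$$\varepsilon\partial\hat f(y)=df(y)+(-1)^{w-1}R_a(y).\tag{5}$$

**Lemma 4.** *Let $a$ be a defining system, and let $f$ satisfy (4) and $f(g)=0$. Then*
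$$\partial\hat f(y)=0\quad(y\in I),\qquad\partial\hat f(g)=(-1)^{n-1}R_a(g).$$
*Such an $f$ exists, and $R_a(g)$ is a cycle.*

*Proof.* We induct on the weight $w$ of $y\in I\cup\{g\}$. The branches of $y$, if there are any, lie in $I$ and have smaller weight, so $\partial\hat f$ kills them. Since $\hat f$ is a coalgebra morphism and $\partial$ is a coderivation,
$$\rho\bigl(\partial\hat f(y)\bigr)=\sum\sum_{j}\pm\lambda\;\theta\otimes\hat f(y_1)\otimes\dots\otimes\partial\hat f(y_j)\otimes\dots\otimes\hat f(y_l)=0.$$
By (2), $\partial\hat f(y)$ lies in $A$, so it equals its projection (5). For $y\in I$ this is $(-1)^w\bigl(da(y)-R_a(y)\bigr)=0$. For $y=g$ it is $(-1)^{n-1}R_a(g)$.

A map $f$ exists because $I\cup\{g\}$ is linearly independent. Finally, $dR_a(g)=\pm\partial^2\hat f(g)=0$. ∎

Now let $x\in\langle x_1,\dots,x_r\rangle_\Gamma$ be the value of $a$. Put $c=R_a(g)$ and $z=\hat f(g)$. By (1) and Lemma 4,
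$$z\equiv\Gamma\otimes a(v_1)\otimes\dots\otimes a(v_r)\pmod{W_{n-1}},\qquad\partial z=(-1)^{n-1}c,\qquad[c]=x.\tag{6}$$

**Proof of Theorem 1.** By the construction of the spectral sequence of a filtered complex, a class in $E^1_n=\mathcal C^{(n)}(H)$ survives to $E^n$ when it has a representative in $W_n$ whose boundary lies in $W_0$. Its image under $d^n$ is then the class of that boundary. By (6), $z$ is such a representative of $\bar g$, and its boundary represents $(-1)^{n-1}x$, in total degree $t-1$. ∎

## 4. Minimal models

**Proof of Theorem 2(i).** Take $G$ as in Fact 3. By (1) and (6),
$$Gz=\bar g+u_{n-1}+\dots+u_0\qquad\text{with }u_i\in\mathcal C^{(i)}(H),$$
and $\delta Gz=G\partial z=(-1)^{n-1}x$. Applying $\varepsilon$ and using $\delta^{(0)}=0$ gives
$$\delta^{(n)}(\bar g)+\sum_{i=1}^{n-1}\delta^{(i)}(u_i)=(-1)^{n-1}x.\qquad∎$$

Call a defining system $a$ *compatible* if $a(y)=0$ for every $y\in M$ with $\bar y=0$. The hypothesis of Theorem 2(ii) says that $y\mapsto\bar y$ is injective on $M$, and then every defining system is compatible. So **Theorem 2(ii) is a special case of the implication (a)⇒(b)** below.

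**Theorem 5.** *For $x\in H$, the following are equivalent.*

*(a) The class $x$ is the value of a compatible defining system.*

*(b) Some minimal model $(\delta,F)$ satisfies $\delta(\bar y)=0$ for all $y\in I$, and $\delta(\bar g)=(-1)^{n-1}x$.*

*Proof.* (a)⇒(b). Let $a$ be compatible with value $x$. The formula $h(\bar y)=(-1)^wa(y)$, for $y\in M$ of weight $w$, defines a linear map on the image of $M$. In weight 0, it chooses representing cycles for the classes in the span of the $x_i$. Extend it to a degree 0 linear map $h:\mathcal C(H)\to A$ that chooses representing cycles on all of $H$ and vanishes in weights $\ge n$. Then $f(y)=h(\bar y)$ satisfies the hypotheses of Lemma 4, and $\hat f(y)=\hat h(\bar y)$.

Take any minimal model $(\delta',F')$, with $G$ as in Fact 3. The coalgebra morphism
$$\Psi=G\hat h:\mathcal C(H)\to\mathcal C(H)$$
restricts to the identity on $H$, so it is invertible by (1). Hence
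$$\delta=\Psi^{-1}\delta'\Psi,\qquad F=F'\Psi$$
is again a minimal model. For $y\in I\cup\{g\}$,
$$\delta(\bar y)=\Psi^{-1}\delta'G\hat f(y)=\Psi^{-1}G\,\partial\hat f(y).$$
By Lemma 4, this is $0$ for $y\in I$ and $(-1)^{n-1}x$ for $y=g$.

(b)⇒(a). Put $f(y)=\varepsilon F(\bar y)$, so that $\hat f(y)=F(\bar y)$, and define $a$ by (4). Then $[a(v_i)]=x_i$, and $a(y)=0$ whenever $\bar y=0$. Since $\partial F=F\delta$, equation (5) reads
$$df(y)+(-1)^{w-1}R_a(y)=\varepsilon F\delta(\bar y).$$
For $y\in I$ the right side vanishes, so $a$ is a compatible defining system. For $y=g$ the right side is a cycle representing $(-1)^{n-1}x$, so the value of $a$ is $x$. ∎

The implication (b)⇒(a) is not needed for Theorems 1 and 2. It is an operadic form of the observation that the components of an $A_\infty$-morphism can yield a defining system; see [Mar, Lemma 14].

**Remark (repeated inputs).** Consider the classical associative product $\langle u,\dots,u\rangle$ with $u\ne0$. Theorem 2(ii) never applies to it. A defining system is compatible exactly when each entry depends only on the length of its interval of indices, as for the restricted products of Kraines [Kra]. Theorem 5 recovers the value of every such system.

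**Remark (some hypothesis is necessary).** Let $A$ be the associative algebra with zero differential and basis $u,e,ue$, where $|u|=0$, $|e|=1$, $eu=ue$, and all other products of basis elements vanish. A defining system for $\langle u,u,u\rangle$ is any pair $a_{12},a_{23}$ of degree 1, with value $\pm(a_{12}u-ua_{23})$. Thus $\langle u,u,u\rangle=\Bbbk\, ue$, while compatible systems have $a_{12}=a_{23}$ and value $0$.

Since $u^2=0$, every minimal model has $\delta(\bar y)=0$ for $y\in I$. Then $\delta(\bar g)\in H$ by (2) and the Leibniz rule, and Theorem 5 gives $\delta(\bar g)=0$. So no minimal model recovers $ue$.

## Appendix. Proof of Fact 3

This is the standard splitting of a homotopy algebra into a minimal part and a contractible part; see [LV, §10.4].

Choose chain maps $\iota:H\to A$ and $q:A\to H$ that induce the identity on homology, and put $\pi=\iota q$. Then $q\iota=\mathrm{id}$ and $d\pi=\pi d=0$. For a coderivation $b$, let $b_j$ be the coderivation whose only component is $b^{(j)}$. It lowers weight by $j$.

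On $\operatorname{Hom}(\mathcal C^{(w)}(A),A)$, consider the differential and the idempotent
$$\nabla\varphi=d\varphi-(-1)^{|\varphi|}\varphi\,\partial_0,\qquad\Pi\varphi=\pi\,\varphi\,\mathcal C(\pi).$$
We have $\Pi\nabla=\nabla\Pi=0$. By the Künneth theorem in characteristic zero, $\Pi$ induces the identity on the homology $\operatorname{Hom}(\mathcal C^{(w)}(H),H)$.

Let $w\geq1$. Suppose $b$ is a square-zero coderivation of $\mathcal C(A)$ of degree $-1$, with $b^{(0)}=d$ and $\Pi b^{(j)}=b^{(j)}$ for $0<j<w$. For these $j$ we have $\pi b^{(j)}=b^{(j)}\mathcal C(\pi)$, so $b_j$ commutes with $\mathcal C(\pi)$. In weight $w$, the equation $\varepsilon b^2=0$ reads
$$\nabla b^{(w)}=-\sum_{0<j<w}b^{(w-j)}b_j.$$
The map $\Pi$ kills the left side and fixes the right side, so both vanish. Hence $b^{(w)}-\Pi b^{(w)}=\nabla\varphi$ for some $\varphi$ of degree 0.

Extend $\varphi$ by zero to the other weights, and let $\Theta_w=\widehat{\varepsilon+\varphi}$. This automorphism is the identity on $W_{w-1}$ and sends $y$ to $y+\varphi(y)$ in weight $w$. So $b'=\Theta_wb\Theta_w^{-1}$ agrees with $b$ on $W_{w-1}$. Applying $\varepsilon$ to $b'\Theta_w=\Theta_wb$ in weight $w$ gives
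$$b'^{(w)}=b^{(w)}-\nabla\varphi=\Pi b^{(w)}.$$

Start with $b=\partial$ and perform this step for $w=1,2,\dots$. The composite $\Theta=\cdots\Theta_2\Theta_1$ stabilizes on each $W_p$, so it is an automorphism whose linear part is the identity. The coderivation $b=\Theta\partial\Theta^{-1}$ commutes with $\mathcal C(\pi)=\mathcal C(\iota)\mathcal C(q)$. Therefore
$$\delta=\mathcal C(q)\,b\,\mathcal C(\iota),\qquad F=\Theta^{-1}\mathcal C(\iota),\qquad G=\mathcal C(q)\,\Theta$$
give a minimal model and a morphism $G$ as required.

If $(\delta',F')$ is any other minimal model, the linear part of $GF'$ is the identity. So $GF'$ is invertible, and $(GF')^{-1}G$ is the required morphism for $(\delta',F')$. ∎
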